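# Unique continuation and size estimates for arbitrary anisotropic plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quantitative unique continuation, from any set of positive measure, for the Kirchhoff–Love equation with an arbitrary strongly convex $C^{1,1}$ tensor. The same holds for planar anisotropic elasticity, and for all planar elliptic operators with $C^{1,1}$ principal coefficients and at most double characteristics. This removes both the dichotomy condition and the fatness condition from the size estimates of Morassi, Rosset and Vessella, at the cost of a logarithmic modulus when fatness is dropped. Two counterexamples show that $C^{1,1}$ cannot be replaced by any $C^{1,\alpha}$ with $\alpha<1$, and that the logarithm is necessary even for smooth tensors.

## 1. Introduction

A *plate tensor* is a bounded field $\mathbb C(x)$ of symmetric linear maps on real symmetric $2\times2$ matrices, with $\mathbb CA\cdot A\ge\gamma|A|^2$ for some $\gamma>0$. The plate equation is
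$$\operatorname{div}\operatorname{div}(\mathbb C\nabla^2u)=0\quad\text{in }\Omega\subset\mathbb R^2.\tag{1}$$

### Previous results

Morassi, Rosset and Vessella [7] proved a three spheres inequality for (1) when $\mathbb C\in C^{1,1}$ satisfies the *dichotomy condition*: the discriminant of the characteristic quartic vanishes either everywhere or nowhere. Arbitrarily small smooth perturbations of an isotropic tensor can violate this condition. For general tensors they wrote that, for both weak and strong unique continuation, "neither positive answers nor counterexamples are available".

In [8] they estimated the area of an inclusion from one boundary measurement, assuming dichotomy and fatness of the inclusion. Arbitrary measurable inclusions were treated for isotropic plates in [6], using doubling inequalities.

In the general theory, Carleman [2] treated simple characteristics in the plane, and Mizohata [5] treated double characteristics of constant multiplicity. The difficulty with variable multiplicity is that the roots need not be Lipschitz, even for smooth coefficients. The results of Watanabe [12] and Zuily [14] on such roots need additional hypotheses on the principal part. So does the theorem of Nakamura and Wang [9] on planar elasticity.

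Propagation of smallness from measurable sets is known for real second order equations [4], where it also relies on doubling.

### New results

Let $m\ge2$ and
$$P=\sum_{j=0}^m a_j(x)\,\partial_1^{m-j}\partial_2^j,\qquad a_m=1,\qquad \|a_j\|_{W^{2,\infty}(\Omega)}\le M,$$
with complex coefficients. Counting the roots of $p(x,\lambda)=\sum a_j(x)\lambda^j$ with multiplicity, we assume:

**(H)** At each $x$, every root satisfies $|\operatorname{Im}\lambda|\ge\gamma$, and any three roots form a set of diameter at least $\gamma$.

Fix $0\le k\le m-2$ and put $U[u]=\sum_{j=k}^{m-1}|\nabla^ju|$.

**Theorem 1.** *Assume (H) in a bounded domain $\Omega$. Let $K\subset\Omega$ be compact and connected, with $\operatorname{dist}(K,\partial\Omega)\ge d>0$. Suppose that $u\in H^m_{\rm loc}(\Omega)$, $\nabla^ku\in L^2(\Omega)$ and $|Pu|\le M\,U[u]$. Then, for every measurable $E\subset K$ of positive measure,*
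$$\|\nabla^ku\|_{L^2(K)}\le C\,\|\nabla^ku\|_{L^2(E)}^{\theta}\,\|\nabla^ku\|_{L^2(\Omega)}^{1-\theta},\qquad \theta=c|E|^\beta\in(0,1).\tag{2}$$
*Here $\beta$ depends only on $m,M,\gamma$, while $C,c$ depend also on $d$ and an upper bound for $|\Omega|$. In particular, if $u$ vanishes on a set of positive measure, then $u\equiv0$.*

Taking concentric discs gives the three spheres inequality. Up to the value of $\gamma$, condition (H) holds for every uniformly elliptic real operator of order four, and for every uniformly elliptic complex operator of order two. In dimension three, unique continuation fails for real fourth order operators with smooth coefficients [10].

For the inverse problem we use the setting of [8]. Let $\Omega$ be a bounded $C^{2,1}$ domain, and write $G_r=\{x\in G:\operatorname{dist}(x,\partial G)>r\}$ for $G=\Omega$ or $G=D$. A nontrivial equilibrated boundary load produces the displacement $w_0$ and does the work $\mathcal E_0=\int_\Omega\mathbb C\nabla^2w_0\cdot\nabla^2w_0$. It does the work $\mathcal E_D$ when $\mathbb C$ is replaced, on a measurable set $D$, by a measurable plate tensor $\widetilde{\mathbb C}$. We assume $\alpha_0\mathbb C\le\widetilde{\mathbb C}\le\alpha_1\mathbb C$, with either $\alpha_0>1$ or $0<\alpha_0\le\alpha_1<1$. Put
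$$\omega=|\mathcal E_D-\mathcal E_0|/\mathcal E_0 .$$
Fix $d>0$ such that
$$\operatorname{dist}(D,\partial\Omega)\ge d,\qquad \int_{\Omega_d}|\nabla^2w_0|^2\ge\frac12\int_\Omega|\nabla^2w_0|^2.\tag{3}$$
The second condition holds for every load if $d$ is small. For the loads considered in [8], Lemma 5.3 there gives such a $d$ in terms of the a priori data. The proof of that lemma does not use dichotomy.

**Theorem 2.** *Let $\mathbb C\in W^{2,\infty}(\Omega)$ be any plate tensor.*

*(a) Estimate (2) holds with $k=2$ for weak solutions of (1). It also holds, with $\operatorname{sym}\nabla v$ in place of $\nabla^ku$, for solutions of the planar elasticity system $\operatorname{div}(\mathbb C\operatorname{sym}\nabla v)=0$.*

*(b) For every measurable inclusion satisfying (3),*
$$c\,\omega\le|D|\le C\big(\log(2+1/\omega)\big)^{-1/\beta}.$$

*(c) If also $|D_h|\ge|D|/2$ for some $h>0$, then $c\,\omega\le|D|\le C_h\,\omega$.*

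*The constants in (b) and (c) depend only on $\gamma$, $\|\mathbb C\|_{W^{2,\infty}}$, $\alpha_0,\alpha_1,d$, the area and $C^{2,1}$ constants of $\Omega$, and, for $C_h$, on $h$.*

**Theorem 3.** *(a) For each $\nu>2$ there is a $C^1$ plate tensor on $\mathbb R^2$ whose gradient has modulus of continuity $Cr\log^\nu(1/r)$ for small $r$, and for which (1) has a smooth solution whose support is a half plane. This tensor belongs to $C^{1,\alpha}$ for every $\alpha<1$.*

*(b) There is a $C^\infty$ plate tensor on a disc centred at $0$, satisfying the dichotomy condition, for which (1) has a smooth solution $u\not\equiv0$ with*
$$|u(x)|+|\nabla^2u(x)|\le C\exp(-c|x|^{-\alpha})\quad\text{for some }\alpha>0 .$$

Thus both questions of [7] are answered: weak unique continuation holds and strong unique continuation fails.

Theorem 3 also shows that Theorem 2 is sharp. Take for $\Omega$ a small disc centred on the edge of the half plane in (a), or at $0$ in (b), and apply the load generated by $u$. In (a) there are open inclusions with $\omega=0$. In (b), by (17) below, the small inclusions $D=B_r$ satisfy $|D|\ge c(\log(1/\omega))^{-2/\alpha}$. So only the power of the logarithm in Theorem 2(b) could be improved. We do not determine the best power.

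### Method

There are two main steps. First we construct a bounded convex weight whose Laplacian dominates the gradients of the suitably truncated characteristic roots. Adapting a Carleman weight to the coefficients is in the spirit of Koch and Tataru [3].

Second, since doubling is false by Theorem 3(b), we obtain a measure estimate by averaging Carleman estimates over a family of paraboloids. This step is inspired by the Alexandrov–Bakelman–Pucci method and by Wolff's measure lemma [13]. It is followed by a Krylov–Safonov covering argument.

The counterexamples use the gluing scheme of Pliś [10] and Cohen. Theorem 3(b) is a counterpart, for the pure plate equation, of Alinhac's examples with lower order terms [1].

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The disc $B_r$ is centred at $0$.

## 2. A convex weight adapted to a square root

**Lemma 4.** *Let $b:B_5\to\mathbf C$ satisfy $|\nabla b|+|\nabla^2b|\le1$, and let $T\ge1$. There are real functions $\psi,\mu\in W^{2,\infty}(B_5)$, with $\psi$ convex, such that*
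$$|\psi|+|\nabla\psi|\lesssim1,\qquad \Delta\psi\asymp\mu,\qquad 1\le\mu\lesssim T^{1/3},\qquad |\nabla^j\mu|\lesssim\mu(T\mu)^{j/2}\quad(j=1,2).$$
*There is also a function $0\le\vartheta\le1$ such that $s=\vartheta\sqrt b$ has local Lipschitz branches, which agree locally up to sign, and*
$$|\nabla s|\lesssim\mu,\qquad |s^2-b|\lesssim\mu/T .$$
*All constants are absolute.*

*Proof.* If $\sup|b|>11$, then $|b|\ge1$ on $B_5$, and we take $\psi=|x|^2$ and $\mu=\vartheta=1$. So assume $|b|\le11$.

The function $\delta_0=(|\nabla b|^2+|b|+T^{-1})^{1/2}$ satisfies $|\nabla\delta_0|\le3/2$. Hence there is a smooth $\delta$ with
$$\delta\asymp\delta_0,\qquad|\nabla\delta|\lesssim1,\qquad|\nabla^2\delta|\lesssim1/\delta .$$
Indeed, extend $\delta_0$ to a positive Lipschitz function on $\mathbb R^2$, and take the regularized distance [11, Ch. VI, §2] from $(x,0)$ to its epigraph. Note that $T^{-1/2}\lesssim\delta\lesssim1$. Put
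$$\varepsilon=(\delta/T)^{2/3},\quad Z=(\operatorname{Re}b,\operatorname{Im}b,\varepsilon),\quad\rho=|Z|,\quad\mu=\delta\rho^{-1/2},\quad\psi_0=\rho^{3/2}/\delta .$$
Then $T^{-1}\lesssim\varepsilon\lesssim\delta^2$ and $|\nabla^j\varepsilon|\lesssim\varepsilon\delta^{-j}$ for $j=1,2$. Therefore
$$\rho\lesssim\delta^2,\qquad|\nabla Z|\lesssim\delta,\qquad|\nabla^2Z|\lesssim1.\tag{4}$$
It follows that $1\lesssim\mu\le\delta\varepsilon^{-1/2}\lesssim T^{1/3}$ and $|\nabla^j\mu|\lesssim\mu(\delta/\rho)^j$. Since $(\delta/\rho)^2=\mu\delta\rho^{-3/2}\le T\mu$, the bounds on $\mu$ follow.

By (4), $\psi_0$ and $\nabla\psi_0$ are bounded. The Hessian of $G(Z)=|Z|^{3/2}$ has eigenvalues $\frac32\rho^{-1/2}$ and $\frac34\rho^{-1/2}$. Also
$$\nabla^2\psi_0=\delta^{-1}(\nabla Z)^{t}\,G''(Z)\,\nabla Z+O\big(\rho^{1/2}\delta^{-1}+\rho^{3/2}\delta^{-3}\big).$$
The error is bounded. The first term is nonnegative, with trace between $c|\nabla b|^2/(\delta\sqrt\rho)$ and $C\mu$. Since $|b|+T^{-1}\lesssim\rho$,
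$$\mu=\frac{\delta^2}{\delta\sqrt\rho}\lesssim\frac{|\nabla b|^2}{\delta\sqrt\rho}+1 .$$
Thus, for a large absolute $C$, the function $\psi=\psi_0+C|x|^2$ is convex and $\Delta\psi\asymp\mu$.

Let $\vartheta=\chi(|b|/\varepsilon)$, where the smooth cutoff $\chi$ is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Then $s$ vanishes near the zeros of $b$. Where $|b|\ge\varepsilon$ we have $\rho\asymp|b|$, so (4) gives $|\nabla s|\lesssim\delta/\sqrt\rho=\mu$. Finally, $s^2-b$ vanishes unless $|b|\le2\varepsilon$. In that case $|s^2-b|\le2\varepsilon$ and $\mu\asymp\delta\varepsilon^{-1/2}=T\varepsilon$. Multiplying $\mu$ by a constant makes $\mu\ge1$. ∎

## 3. The Carleman estimate

In this section $P$ satisfies (H) on $B_5$, and
$$|a_j|\le M,\qquad|\nabla a_j|+|\nabla^2a_j|\le\eta^2.\tag{5}$$
Here $\eta$ is small, and $\tau\ge1/\eta$ is the Carleman parameter. Implicit constants are independent of $\eta$ and $\tau$. All roots lie in the compact set $\Lambda=\{|\lambda|\le M+1,\ |\operatorname{Im}\lambda|\ge\gamma\}$.

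### Factorization

Pair two roots of $p(0,\cdot)$ if their distance is less than $\gamma/2$. By (H), the roots split into clusters of size one or two, at mutual distance at least $\gamma/2$. For small $\eta$, the roots at any $x$ are within $\gamma/8$ of those at $0$, and each cluster stays in one half plane.

This gives a factorization $p=\prod q_i$ into monic, uniformly coprime factors of degree one or two. The coefficients of $q_i$ are holomorphic functions of the $a_j$, with uniform bounds, by contour integration around the clusters. So their first two derivatives are $O(\eta^2)$.

Let $Q_i$ and $R_i$ be the homogeneous operators corresponding to $q_i$ and $p/q_i$, and put $v_i=R_iu$. As $Q_i$ has order at most two,
$$|Q_iv_i-Pu|\lesssim\eta\,U[u].\tag{6}$$
By partial fractions, the polynomials $\lambda^lp/q_i$ with $0\le l<\deg q_i$ form a basis of the polynomials of degree less than $m$, with uniform bounds. Hence
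$$|\nabla^{m-1}u|\lesssim\sum_{\deg q_i=2}|\nabla v_i|+\sum_{\deg q_i=1}|v_i|+|\nabla^{m-2}u|.\tag{7}$$

### The weight

Write each quadratic factor as $(\lambda-a)^2-b$. Apply Lemma 4 to $b/(C_0\eta^2)$, with $C_0$ a sufficiently large constant and $T=\eta\tau$. Multiply the resulting $s$ by $\sqrt{C_0}\,\eta$. From now on, $\psi$ is $|x|^2$ plus the sum of the resulting convex functions, and $\mu$ is $1$ plus the sum of the resulting $\mu$'s. Then $\psi$ is convex and
$$|\psi|+|\nabla\psi|\le C_\psi,\quad\Delta\psi\asymp\mu,\quad1\le\mu\lesssim\tau,\quad|\nabla^j\mu|\lesssim\mu(\eta\tau\mu)^{j/2}\quad(j=1,2),\tag{8}$$
where $C_\psi$ depends only on $m$. For each quadratic factor,
$$a\pm s\in\Lambda,\qquad|\nabla(a\pm s)|\lesssim\eta\mu,\qquad|s^2-b|\lesssim\eta\mu/\tau.\tag{9}$$
The first assertion holds because $a\pm s$ lie on the segment joining the two roots.

For $\lambda\in\Lambda$ put
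$$H_\lambda\varphi=\varphi_{22}-2\operatorname{Re}\lambda\,\varphi_{12}+|\lambda|^2\varphi_{11}.$$
These operators are uniformly elliptic. Given a real $\varphi$ with $\|\varphi\|_{C^2(B_5)}\le A$, write
$$\Phi=\tau(\varphi+\psi),\qquad\|f\|_\Phi=\|e^\Phi f\|_2 .$$

**Proposition 5.** *There are $C$ and $\eta_0>0$, depending only on $m,M,\gamma,A$, with the following property. Let $\eta\le\eta_0$, let $\tau\ge1/\eta$, and let $u\in H^m$ have compact support in $B_5$. There is a function $W\in H^1$, independent of $\varphi$, such that $0\le W\le C\tau^2U[u]$ and*
$$\|U[u]\|_\Phi^2+\tau^{-1}\|\nabla(e^\Phi W)\|_2^2\le C\big(\|Pu\|_\Phi^2+\kappa\|W\|_\Phi^2\big).\tag{10}$$
*One may always take $\kappa=1$. One may take $\kappa=0$ if $H_\lambda\varphi\ge0$ on $\operatorname{supp}u$ for all $\lambda\in\Lambda$.*

*Proof.* **Step 1: first order operators.** Let $L=\partial_2-\lambda(x)\partial_1$, where $\lambda(x)\in\Lambda$ and $|\nabla\lambda|\lesssim\eta\mu$. We claim that, for $f\in H^1$ supported in $\operatorname{supp}u$,
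$$\tau\|\sqrt\mu f\|_\Phi^2+\|\nabla(e^\Phi|f|)\|_2^2\lesssim\|Lf\|_\Phi^2+\kappa\tau\|f\|_\Phi^2.\tag{11}$$
Put $\bar L=\partial_2-\bar\lambda\partial_1$, $w=e^\Phi f$, and
$$X=Lw-(L\Phi)w=e^\Phi Lf,\qquad Y=\bar Lw+(\bar L\Phi)w .$$
By ellipticity and the identity $L|w|^2=\bar wX+w\bar Y$,
$$|\nabla w|\lesssim|X|+|Y|+\tau|w|,\qquad\big|\nabla|w|\big|\lesssim|X|+|Y|.\tag{12}$$
Expanding the squares gives
$$|X|^2-|Y|^2=4\operatorname{Im}\lambda\,\operatorname{Im}(w_1\bar w_2)-2\operatorname{Re}\big(\overline{L\Phi}\,L|w|^2\big).$$
In distributions, $2\operatorname{Im}(w_1\bar w_2)=\partial_1\operatorname{Im}(w\bar w_2)-\partial_2\operatorname{Im}(w\bar w_1)$. Therefore
$$|X|^2-|Y|^2=2(H_\lambda\Phi)|w|^2+\operatorname{div}J+O\big(|\nabla\lambda|(|w||\nabla w|+\tau|w|^2)\big),\tag{13}$$
where
$$J=2\operatorname{Im}\lambda\,\big(\operatorname{Im}(w\bar w_2),-\operatorname{Im}(w\bar w_1)\big)-2|w|^2\operatorname{Re}\big(\overline{L\Phi}\,(-\lambda,1)\big).$$
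Convexity of $\psi$ and (8) give $H_\lambda\Phi\ge\tau(c\mu-C\kappa)$. By (12) and $\mu\lesssim\tau$, the error in (13) is at most $\frac12(|X|^2+|Y|^2)+C\eta\tau\mu|w|^2$. Integrating, with $\eta$ small, we obtain
$$\int|Y|^2+\tau\int\mu|w|^2\lesssim\int|X|^2+\kappa\tau\int|w|^2 .$$
Together with (12), this proves (11).

Suppose now that two pairs $(\lambda_\pm,f_\pm)$ are defined only locally, up to interchange. The sum of the two identities (13) is globally defined, and so is $J_++J_-$. Hence the sum of the two estimates (11) still holds.

**Step 2: quadratic factors.** Let $Q=\partial_2^2-2a\partial_1\partial_2+(a^2-b)\partial_1^2$ be one of the $Q_i$, and let $v=v_i\in H^2$. Put
$$L_\pm=\partial_2-(a\pm s)\partial_1,\qquad f_\pm=L_\mp v,\qquad f=(|f_+|^2+|f_-|^2)^{1/2},$$
$$\mathcal N=\tau\|\mu v\|_\Phi+\|\mu\nabla v\|_\Phi+\tau^{-1}\|\mu\nabla^2v\|_\Phi .$$
We have
$$L_\pm f_\pm=Qv+(b-s^2)v_{11}-\big(L_\pm(a\mp s)\big)v_1 .$$
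So (9) and Step 1 give
$$\tau\|\sqrt\mu f\|_\Phi^2+\|\nabla(e^\Phi f)\|_2^2\lesssim\|Qv\|_\Phi^2+\eta^2\mathcal N^2+\kappa\tau\|f\|_\Phi^2 .$$
Apply Step 1 again, with both functions equal to $\sqrt\mu\,v$. Since $|\nabla\sqrt\mu|^2\lesssim\eta\tau\mu^2$, the term containing $\nabla\sqrt\mu$ can be absorbed. This gives
$$\tau\|\mu v\|_\Phi^2+\|\nabla(e^\Phi\sqrt\mu\,|v|)\|_2^2\lesssim\|\sqrt\mu f\|_\Phi^2+\kappa\tau\|\sqrt\mu\,v\|_\Phi^2 .$$
Define $W_i=(\tau f^2+\tau^2\mu|v|^2)^{1/2}$. Multiplying the last estimate by $\tau$ and combining it with the previous one yields
$$\tau^2\|\mu v\|_\Phi^2+\tau^{-1}\|\nabla(e^\Phi W_i)\|_2^2\lesssim\|Qv\|_\Phi^2+\eta^2\mathcal N^2+\kappa\|W_i\|_\Phi^2.\tag{14}$$

To control $\mathcal N$, put $h=\mu e^\Phi$ and $V=hv$. By (8), $|\nabla^jh|\lesssim\tau^jh$ for $j=1,2$. Plancherel's theorem and (5) give
$$\|\nabla^2V\|_2\lesssim\|QV\|_2\lesssim\|hQv\|_2+\tau\|\nabla V\|_2+\tau^2\|V\|_2 .$$
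Using $\|\nabla V\|_2^2\le\|V\|_2\|\Delta V\|_2$ and $\mu\lesssim\tau$, we deduce
$$\mathcal N\lesssim\|Qv\|_\Phi+\tau\|\mu v\|_\Phi .$$
So $\eta^2\mathcal N^2$ can be absorbed in (14), and
$$\|\nabla v_i\|_\Phi^2+\tau^{-1}\|\nabla(e^\Phi W_i)\|_2^2\lesssim\|Q_iv_i\|_\Phi^2+\kappa\|W_i\|_\Phi^2.\tag{15}$$

**Step 3: summation.** For a linear factor put $W_i=|v_i|$. Then (11) gives (15) with $v_i$ in place of $\nabla v_i$. For $k\le|\alpha|\le m-2$, estimate (11) with a constant $\lambda$ gives
$$\|\partial^\alpha u\|_\Phi^2+\tau^{-1}\|\nabla(e^\Phi|\partial^\alpha u|)\|_2^2\lesssim\tau^{-1}\|U[u]\|_\Phi^2+\kappa\|\partial^\alpha u\|_\Phi^2 .$$
Set
$$W^2=\sum_iW_i^2+\sum_{k\le|\alpha|\le m-2}|\partial^\alpha u|^2 .$$
This function is independent of $\varphi$, and $W\lesssim\tau^2U[u]$. Add the estimates and use (6) and (7). The resulting error $C(\eta^2+\tau^{-1})\|U[u]\|_\Phi^2$ can be absorbed, which proves (10). ∎

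## 4. Proof of Theorem 1

Call $u$ a *normalized solution* if (H) and (5) hold on $B_5$ and $|Pu|\le\eta U[u]$ there. The rescaling $u\mapsto r^{-k}u(x_0+r\,\cdot)$ turns a solution as in Theorem 1 into a normalized one when $r\le r_0(\eta,M)$. It preserves normalization when $r\le1$ and $B_5$ contains the disc $B_{5r}(x_0)$.

The functions $\varphi$ used below have $C^2$ norms bounded in terms of $m,M,\gamma$. We fix $\eta=\eta_0$ accordingly. Until the last paragraph of this section, all constants depend only on $m,M,\gamma$.

Write $g=|\nabla^ku|$. This function is continuous, since $k\le m-2$. Subtracting the Taylor polynomial of degree $k-1$ at $0$ changes none of $Pu$, $U[u]$ and $g$, and we always do so. The interior $H^m$ estimate, with the Poincaré and Sobolev inequalities, gives for $r<R\le5$
$$\|u\|_{H^m(B_r)}\le C_{r,R}\sup_{B_R}g,\qquad\sup_{B_r}g\le C_{r,R}\|g\|_{L^2(B_R)} .$$

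**Lemma 6.** *There is $\theta_0>0$ such that, if $u$ is normalized and $g\le1$ on $B_5$, then $\sup_{B_3}g\lesssim(\sup_{B_{1/4}}g)^{\theta_0}$.*

*Proof.* Take a smooth $\varphi$ equal to $A_1|x|^{-n}$ for $|x|\ge1/8$. Choose $n$ so large that $H_\lambda\varphi\ge0$ there for all $\lambda\in\Lambda$. Then choose $A_1$ so that the value of $\varphi$ at radius $7/2$ exceeds its value at radius $4$ by $2C_\psi+1$.

Let $\zeta$ be a cutoff supported in $\{1/8<|x|<9/2\}$ and equal to $1$ on $\{1/6\le|x|\le4\}$. Apply (10) to $\zeta u$ with $\kappa=0$, and absorb the part of $P(\zeta u)$ in the latter annulus. The interior estimates give
$$\|g\|_{L^2(B_{7/2})}\lesssim e^{C\tau}\sup_{B_{1/4}}g+e^{-\tau}\qquad(\tau\ge1/\eta).$$
The same bound is trivial for $0\le\tau\le1/\eta$. Optimize in $\tau$ and use the interior estimate once more. ∎

The next lemma is what replaces doubling.

**Lemma 7.** *Let $w\ge0$ be a nonzero, compactly supported, integrable function on $\mathbb R^2$. For $|y|\le1$ put*
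$$\rho_y(x)=\frac{e^{2\tau y\cdot x}w(x)}{\int e^{2\tau y\cdot x'}w(x')\,dx'},\qquad\bar\rho(x)=\frac1\pi\int_{|y|\le1}\rho_y(x)\,dy .$$
*If $\int\rho_y^2\,dx\le B\tau$ for all $|y|\le1$, then $\int\bar\rho^{\,2}dx\le CB^2$, with $C$ absolute.*

*Proof.* Fix $x$ with $0<w(x)<\infty$. By Hölder's inequality, $y\mapsto\log\rho_y(x)$ is concave. Let $h$ be its maximum on the closed unit disc, and consider the convex body
$$S=\{|y|\le1:\log\rho_y(x)\ge h-1\}.$$
For $t\ge1$, the superlevel set at height $h-t$ lies in a dilate of $S$ by the factor $t$. Hence $\bar\rho(x)\lesssim e^h|S|$, and so
$$\bar\rho(x)^2\lesssim|S|\int_{|y|\le1}\rho_y(x)^2\,dy .$$
It suffices to prove $|S|\lesssim B/\tau$, and then integrate in $x$.

By John's theorem, $S$ contains an ellipse with centre $y_0$ and orthogonal semiaxis vectors $\xi_1,\xi_2$ such that $|\xi_1||\xi_2|\gtrsim|S|$. We have
$$\int e^{\pm2\tau\xi_i\cdot(x'-x)}\rho_{y_0}(x')\,dx'=\frac{\rho_{y_0}(x)}{\rho_{y_0\pm\xi_i}(x)}\le e .$$
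By Markov's inequality, the rectangle $\{x':|\tau\xi_i\cdot(x'-x)|\le2,\ i=1,2\}$ has $\rho_{y_0}$-mass at least $1-4e^{-3}>1/2$. Its area is at most $C/(\tau^2|S|)$. The Cauchy–Schwarz inequality now gives $1/4\le CB\tau/(\tau^2|S|)$, as required. ∎

**Lemma 8.** *There are $C_*>1$ and $c_*>0$ with the following property. If $u$ is normalized, $g\le1$ on $B_5$, and $\sup_{B_3}g\ge e^{-N}$ with $N\ge1$, then*
$$|\{x\in B_1:g(x)\ge e^{-C_*N}\}|\ge c_* .$$

*Proof.* By Lemma 6, $\|g\|_{L^2(B_{1/2})}\ge e^{-C_1N}$. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{3/4}$. For $|y|\le1$ put
$$\varphi_y=-A_2|x|^2+y\cdot x,\qquad\Phi_y=\tau(\varphi_y+\psi).$$
Choose $A_2$, depending only on $C_\psi$, so that
$$\inf_{B_{1/2}}\Phi_y\ge\tau+\sup_{B_1\setminus B_{3/4}}\Phi_y .$$
We have $\|\zeta u\|_{H^m}\lesssim1$ and $\|U[\zeta u]\|_{\Phi_y}\ge e^{-C_1N}\inf_{B_{1/2}}e^{\Phi_y}$. Therefore
$$\|P(\zeta u)\|_{\Phi_y}\le\big(\eta+Ce^{C_1N-\tau}\big)\|U[\zeta u]\|_{\Phi_y}.$$
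Take $\tau=C_2N$ with $C_2$ large. Proposition 5, applied to $\zeta u$ with $\kappa=1$, gives
$$\|U[\zeta u]\|_{\Phi_y}^2+\tau^{-1}\|\nabla(e^{\Phi_y}W)\|_2^2\lesssim\|W\|_{\Phi_y}^2,$$
where $W$ does not depend on $y$.

Let $\rho_y=e^{2\Phi_y}W^2/\|W\|_{\Phi_y}^2$. Ladyzhenskaya's inequality $\|f\|_4^4\lesssim\|f\|_2^2\|\nabla f\|_2^2$ gives $\int\rho_y^2\lesssim\tau$. By Lemma 7, $\int\bar\rho^{\,2}\lesssim1$.

Next we locate the mass of $\rho_y$, using $W\lesssim\tau^2U[\zeta u]$. The mass outside $B_{3/4}$ is at most $C\tau^4e^{2C_1N-2\tau}$, which is at most $1/4$ for large $C_2$. Inside $B_{3/4}$ we have $\rho_y\le e^{C_3\tau}U[u]^2$, with $C_3\ge3$. Hence the set
$$F=\{x\in B_{3/4}:U[u]>e^{-C_3\tau}\}$$
has $\rho_y$-mass at least $1/2$ for every $y$. Thus $\int_F\bar\rho\ge1/2$, and Cauchy–Schwarz gives $|F|\ge c_1>0$.

It remains to pass from $U[u]$ to $g$. Let $f\in H^2(B_1)$ be real, and let $f_\varepsilon$ be its truncation at $\pm\varepsilon$. Taking $\zeta\ge0$, we have
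$$\int_{\{|f|\le\varepsilon\}}\zeta|\nabla f|^2=-\int f_\varepsilon\operatorname{div}(\zeta\nabla f)\lesssim\varepsilon\|f\|_{H^2(B_1)} .$$
Apply this to the real and imaginary parts of the components of $\nabla^ju$, for $k\le j\le m-2$. We get
$$|\{x\in B_{3/4}:|\nabla^ju|\le\varepsilon,\ |\nabla^{j+1}u|>\varepsilon^{1/4}\}|\lesssim\varepsilon^{1/2}.$$
Iterate in $j$, and put $\sigma=4^{-m}$. For $\varepsilon<1$, outside a subset of $B_{3/4}$ of measure $C\varepsilon^\sigma$, the inequality $g\le\varepsilon$ implies $U[u]\le m\varepsilon^\sigma$. Choose $\varepsilon=e^{-C_*N}$, with $C_*$ so large that $m\varepsilon^\sigma\le e^{-C_3\tau}$ and $C\varepsilon^\sigma\le c_1/2$. Then $g>\varepsilon$ on a subset of $F$ of measure at least $c_1/2$. ∎

*Proof of Theorem 1.* First let $u$ be normalized, with $g\le1$ on $B_5$ and $S=\sup_{B_1}g>0$. Put $N=1+\log(1/S)$ and
$$F_j=\{x\in\overline{B_1}:g(x)\ge\exp(-C_*^jN)\},\qquad j\ge0 .$$
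These sets are closed, nonempty and increasing.

For $x\in B_1\setminus F_j$, let $r=\frac12\operatorname{dist}(x,F_j)<1$ and $z=(1-r)x$. Then
$$B_r(z)\subset B_1\cap B_{2r}(x),\qquad B_{5r}(z)\subset B_5,\qquad\operatorname{dist}(z,F_j)\le3r .$$
Lemma 8, rescaled to $B_{5r}(z)$, gives $|(F_{j+1}\setminus F_j)\cap B_{2r}(x)|\ge c_*r^2$. By Vitali's covering lemma, $|B_1\setminus F_j|\le C|F_{j+1}\setminus F_j|$. So $|B_1\setminus F_j|$ decays geometrically. Hence there are $\beta\ge1$ and $C_4\ge\pi$ such that
$$|\{x\in B_1:g<e^{-tN}\}|\le C_4t^{-1/\beta}\qquad(t\ge1).$$
Given $E\subset B_1$ of positive measure, take $t=(2C_4/|E|)^\beta$. Then
$$\|g\|_{L^2(E)}\ge(|E|/2)^{1/2}e^{-tN}\ge e^{-2tN}=(S/e)^{2t}.$$
That is,
$$\sup_{B_1}g\le e\,\|g\|_{L^2(E)}^{\,c|E|^\beta}.\tag{16}$$

In the general case, divide $u$ by $C\|g\|_{L^2(\Omega)}$, so that $g\le1$ within distance $d/2$ of $K$. Let $r=\min(r_0,d/10)$, and let $\{x_i\}$ be a maximal $r/2$-separated subset of $K$. It has at most $C|\Omega|/r^2$ points. One disc $B_r(x_i)$ contains a fixed fraction of $E$, and we apply (16) there. Since $K$ is connected, any other centre can be reached by a chain of distinct centres at successive distances at most $r$. Apply (16) along the chain, with the overlap of consecutive discs in the role of $E$. Each step multiplies the exponent by a fixed positive constant. This proves (2). ∎

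## 5. Proof of Theorem 2

**(a)** By interior regularity, a weak solution of (1) belongs to $H^4_{\rm loc}$. Expanding (1) and dividing by $C_{2222}$ gives $|Pu|\lesssim|\nabla^2u|+|\nabla^3u|$, where $P$ has real $W^{2,\infty}$ coefficients. Strong convexity keeps the roots uniformly away from the real axis. Two roots lie in each half plane, so any three include roots from both. Thus (H) holds, and Theorem 1 applies with $m=4$ and $k=2$.

For elasticity, write
$$\operatorname{cof}A=\begin{pmatrix}A_{22}&-A_{12}\\-A_{12}&A_{11}\end{pmatrix},$$
and recall the identity $\operatorname{div}\operatorname{div}\operatorname{cof}\operatorname{sym}\nabla v=0$. On any disc, the divergence free symmetric field $\mathbb C\operatorname{sym}\nabla v$ equals $\operatorname{cof}\nabla^2u$ for an Airy function $u$. By the identity, $u$ solves (1) with the plate tensor $\operatorname{cof}\circ\,\mathbb C^{-1}\circ\operatorname{cof}$. Moreover $|\nabla^2u|\asymp|\operatorname{sym}\nabla v|$. Since (2) was proved disc by disc, it holds for $\operatorname{sym}\nabla v$.

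**(b)** Put $g=|\nabla^2w_0|$, and scale the load so that $\|g\|_{L^2(\Omega)}=1$. The energy lemma [8, Lemma 4.1] holds for bounded measurable tensors under our jump condition. It states that $|\mathcal E_D-\mathcal E_0|\asymp\int_Dg^2$. Hence
$$\omega\asymp\int_Dg^2.\tag{17}$$
As in [8], the lower bound for $|D|$ follows from the interior bound $\sup_Dg\lesssim1$.

Decrease $d$, depending on the boundary constants, so that $K=\overline{\Omega_d}$ is connected. We may assume $|D|>0$. By (2), (3) and (17),
$$1\le C(C\omega)^{c|D|^\beta/2}.$$
Thus $\omega>0$ and $|D|^\beta\log\frac1{C\omega}\le C$. This is the upper bound when $\omega$ is small. Otherwise it follows from $|D|\le|\Omega|$.

**(c)** For $x\in D_h$ we have $B_h(x)\subset D\subset K$. So (2) and (3) give $\int_{B_h(x)}g^2\ge c_h$. By Fubini's theorem,
$$c_h|D_h|\le\int_{D_h}\int_{B_h(x)}g^2\le\pi h^2\int_Dg^2 .$$
Now use (17) and $|D|\le2|D_h|$. ∎

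## 6. Proof of Theorem 3

Both examples are built by gluing exact solutions and absorbing the error into the tensor. For symmetric matrices $S$ and $H\ne0$, define
$$\mathbb T(S,H)=\frac{S\otimes H+H\otimes S}{|H|^2}-\frac{(S\cdot H)\,H\otimes H}{|H|^4}.$$
This is a symmetric map on symmetric matrices, and $\mathbb T(S,H)H=S$. The quotient rule gives the following fact.

**(G)** Suppose that $|H|\ge a(x)>0$, and that each derivative of $H$ and of $S/\varepsilon$, including that of order zero, is bounded by a constant times $a(x)$ times a power of a number $R\ge1$. Then each derivative of $\mathbb T(S,H)$ is bounded by a constant times $\varepsilon$ times a power of $R$.

### (a) A solution supported in a half plane

Use coordinates $(x,t)$. For $n\ge n_0$, with $n_0$ large, put
$$k_n=n^3,\qquad\sigma_n=6/n,\qquad\ell_n=n^{-1}(\log n)^{-\nu/2}.$$
Since $\sum\ell_n<\infty$, we can place consecutive intervals $I_{n_0},J_{n_0},I_{n_0+1},J_{n_0+1},\dots$ on the $t$-axis, with $|I_n|=|J_n|=\ell_n$, accumulating at $0$ from the left.

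**Exact solutions.** Choose smooth real functions $\lambda_n(t)$, equal to $\sqrt{1-\sigma_{n-1}}$ to the left of the middle third of $I_n$ and to $\sqrt{1+\sigma_n}$ to its right, with $|\partial_t^j(\lambda_n-1)|\le C_jn^{-1}\ell_n^{-j}$. Let $v_n>0$ solve $v_n'=-k_n\lambda_nv_n$. Normalize these functions so that $v_{n+1}=v_n$ at the midpoint $t_n$ of $J_n$. Put $u_n=v_n(t)\cos k_nx$. Define
$$p=-\frac{(\partial_t^2-k_n^2)^2v_n}{k_n^4v_n}\ \text{ on }I_n,\qquad p=-\sigma_n^2\ \text{ on }J_n .$$
Extend $p$ by a constant to the left, and by $0$ for $t\ge0$.

On $I_n$, the function $p$ is a fixed polynomial in $\lambda_n$, $\lambda_n'/k_n$, $\lambda_n''/k_n^2$ and $\lambda_n'''/k_n^3$. It reduces to $-(\lambda_n^2-1)^2$ when the last three arguments vanish. So $p$ is smooth for $t<0$, and
$$P_0u_n:=\Delta^2u_n+p(t)\,\partial_x^4u_n=0\quad\text{for }t\in J_{n-1}\cup I_n\cup J_n .$$
The operator $P_0$ is the plate operator of the tensor given by $\mathbb C_0A\cdot A=|A|^2+pA_{11}^2$.

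Since $k_n\ell_n\ge n$, we have $|p^{(j)}|\le C_jn^{-2}\ell_n^{-j}$ on $I_n$. In particular, $p$ and $p'$ tend to $0$ as $t\to0$, and
$$|p''|\lesssim(\log n)^\nu\le\log^\nu(1/\ell_n)\quad\text{on }I_n .$$
Also $p'$ vanishes outside the interiors of the $I_n$. Hence $p'$ has modulus of continuity $Cr\log^\nu(1/r)$.

**Gluing.** On $J_n$ we have $v_{n+1}/v_n=e^{\Gamma_n(t-t_n)}$, where
$$\Gamma_n=k_n\sqrt{1+\sigma_n}-k_{n+1}\sqrt{1-\sigma_n}=3n^2+O(n).$$
Set $u=u_n$ on $I_n$, $u=u_{n_0}$ to the left of $I_{n_0}$, and $u=0$ for $t\ge0$. On $J_n$ set $u=\chi_n u_n+\tilde\chi_nu_{n+1}$. Here $\tilde\chi_n(t)$ rises from $0$ to $1$ inside the first quarter of $J_n$, and $\chi_n(t)$ falls from $1$ to $0$ inside the last quarter. Both are rescaled copies of fixed cutoffs.

On each of these two quarters, the amplitude of the mode being cut off is at most $\varepsilon_n=e^{-\Gamma_n\ell_n/4}$ times that of the other mode. The sequence $\varepsilon_n$ decays faster than any power of $n$. The entries $\partial_x^2u_n$ and $\partial_x\partial_tu_n$ show that $|\nabla^2u_n|\asymp k_n^2v_n$. So on these quarters
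$$|\nabla^2u|\asymp k_n^2\max(v_n,v_{n+1}).$$

The error $f=P_0u$ is supported in these quarters. On each it has the form $f_0(t)\cos kx$, where $k$ is the frequency of the smaller mode. Put $S=k^{-2}f\,e_1\otimes e_1$, so that $\operatorname{div}\operatorname{div}S=-f$. Define $\mathbb C=\mathbb C_0+\mathbb T(S,\nabla^2u)$ on these quarters, and $\mathbb C=\mathbb C_0$ elsewhere. Then (1) holds for $t<0$.

By (G), with $R=n$ and $\varepsilon=\varepsilon_n$, the correction $\mathbb C-\mathbb C_0$ is smooth on $\mathbb R^2$, with bounded derivatives. For large $n_0$, the tensor $\mathbb C$ is close to the identity, so it is a plate tensor.

Finally, the dominant amplitude is decreasing in $t$, and it loses a factor at least $e^{k_n\ell_n/2}$ across $I_n$. So $u$ and all its derivatives on $I_n\cup J_n$ decay faster than any power of $n$. The derivatives of $\mathbb C$ there grow at most polynomially in $n$. Hence $u$ and $\mathbb C\nabla^2u$ are smooth across $t=0$, and (1) holds on $\mathbb R^2$. The support of $u$ is $\{t\le0\}$. ∎

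### (b) A zero of infinite order

Write $z=x_1+ix_2=re^{i\theta}$ and $z_\pm=z\pm\epsilon\bar z$, with $\epsilon>0$ small. Holomorphic functions of $z_\pm$ are annihilated by
$$\Delta_\pm=(1\mp\epsilon)^2\partial_1^2+(1\pm\epsilon)^2\partial_2^2 .$$
We have $\Delta_+\Delta_-=c_1\partial_1^4+c_2\partial_1^2\partial_2^2+c_1\partial_2^4$ with $c_1,c_2>0$. This is the plate operator of the constant tensor given by $\mathbb C_0A\cdot A=c_1A_{11}^2+c_2A_{12}^2+c_1A_{22}^2$. Its roots are simple.

**Two Green functions.** Define the holomorphic function $\zeta_\pm$ of $z_\pm$, for $|z|>1/2$, by $z_\pm=\zeta_\pm\pm\epsilon/\zeta_\pm$ and $\zeta_\pm\sim z_\pm$ at infinity. Then $\zeta_\pm=z$ on the unit circle. Put $G^{\rm out}_\pm=\log|\zeta_\pm|$. This function vanishes on the unit circle, and $G_\pm^{\rm out}-\log|z_\pm|\to0$ at infinity. At $r=1$,
$$\partial_rG^{\rm out}_\mp=\operatorname{Re}\frac{1\mp\epsilon e^{-2i\theta}}{1\pm\epsilon e^{-2i\theta}}=1\mp2\epsilon\cos2\theta+2\epsilon^2\cos4\theta+O(\epsilon^3).$$

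Let $G^{\rm in}_\pm$ be $\log|z_\pm|$ minus the $\Delta_\pm$-harmonic function in $B_1$ with the same boundary values. It extends across the circle by Schwarz reflection. Let $c_0$ be the value of $G_\pm^{\rm in}-\log|z_\pm|$ at $0$. It is the same for both signs, by the symmetry $x_1\leftrightarrow x_2$. Near the circle,
$$\begin{aligned}&\log|z_\pm|\mp\epsilon\operatorname{Re}z_\pm^2+\tfrac{\epsilon^2}2\operatorname{Re}z_\pm^4+2\epsilon^2\\&\quad=\log r\pm\epsilon(1-r^2)\cos2\theta+\epsilon^2\big[\tfrac12(r^4-1)\cos4\theta+2(1-r^2)\big]+O(\epsilon^3),\end{aligned}$$
with the error measured in $C^3$. The left side differs from $G^{\rm in}_\pm$ by a $\Delta_\pm$-harmonic function with boundary values $O(\epsilon^3)$. Schauder estimates therefore give, at $r=1$,
$$\partial_rG^{\rm in}_\pm=1\mp2\epsilon\cos2\theta+2\epsilon^2\cos4\theta-4\epsilon^2+O(\epsilon^3).$$

Fix $\epsilon$ so small that $\partial_rG^{\rm out}_\mp>\partial_rG^{\rm in}_\pm>0$ on the circle. Then fix $q>1$ and $d,c>0$ such that the four functions have nonvanishing gradients for $|r-1|\le2d$, and
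$$G^{\rm out}_\mp-qG^{\rm in}_\pm\ \begin{cases}\ge2c,&1+d\le r\le1+2d,\\ \le-2c,&1-2d\le r\le1-d.\end{cases}\tag{18}$$

**Exact solutions.** For small $\varrho>0$, on the ring $\mathcal R=\{(1-2d)\varrho\le|z|\le1+2d\}$, put
$$h_\pm(z)=G^{\rm in}_\pm(z)+G^{\rm out}_\pm(z/\varrho)-\log|z_\pm/\varrho| .$$
The function $h_\pm-\log|z_\pm|$ is the real part of a single valued holomorphic function of $z_\pm$. So $h_\pm=\log|F_\pm|$, where $F_\pm$ is holomorphic in $z_\pm$ and has no zeros on $\mathcal R$. We have $h_\pm\le C$, uniformly in $\varrho$. As $\varrho\to0$,
$$h_\pm(z)\to G_\pm^{\rm in}(z),\qquad h_\pm(\varrho z)-\log\varrho-c_0\to G_\pm^{\rm out}(z)\quad\text{in }C^1(\{|r-1|\le2d\}).\tag{19}$$

Fix $\varrho$ sufficiently small. For $n\ge n_0$, let $F_n$ be $F_+$ for even $n$ and $F_-$ for odd $n$. Put $k_n=\lfloor q^n\rfloor$, $A_{n_0}=1$ and $A_{n+1}=A_n(\varrho e^{c_0})^{k_n}$. On $\varrho^n\mathcal R$ define
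$$f_n=A_nF_n(z/\varrho^n)^{k_n},\qquad u_n=\operatorname{Re}f_n .$$
Each $u_n$ solves (1) with the tensor $\mathbb C_0$. For $n>n_0$ and small $\varrho$,
$$|f_n|\le(\varrho e^{c_0})^{k_{n-1}}e^{Ck_n}\le e^{-k_n}.\tag{20}$$

Consecutive rings overlap where $r'=|z|/\varrho^{n+1}$ lies in $[1-2d,1+2d]$. By (18) and (19), for large $n_0$,
$$|f_{n+1}|\le e^{-ck_n}|f_n|\ \text{ if }r'\ge1+d,\qquad|f_n|\le e^{-ck_n}|f_{n+1}|\ \text{ if }r'\le1-d .$$
By (19), the derivative of $F_n$ does not vanish on the overlaps. So there
$$|\nabla^2u_n|\asymp|f_n''|\asymp k_n^2\varrho^{-2n}|f_n|,$$
where primes denote derivatives in the relevant variable $z_\pm$.

**Gluing.** Put $u=\sum\chi_nu_n$ in $B_{\varrho^{n_0}}\setminus\{0\}$, where $\chi_n=\chi(z/\varrho^n)$. The fixed cutoff $\chi$ is supported in the interior of $\mathcal R$ and equals $1$ near $\{(1-d)\varrho\le|z|\le1+d\}$. Thus each mode is cut off only where it is exponentially smaller than its neighbour.

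Let $\xi=\nabla z_\pm$ and $N=\mathbb C_0(\xi\otimes\xi)$. With the complex bilinear product, $N\xi\cdot\xi=0$, that is, $(\operatorname{cof}N)\xi^\perp\cdot\xi^\perp=0$. Counting dimensions shows that $\operatorname{cof}N=\operatorname{sym}(\xi\otimes e_\pm)$ for some complex vector $e_\pm$. Hence the field $V_n=\operatorname{Re}(f_n'e_\pm)$ satisfies
$$\mathbb C_0\nabla^2u_n=\operatorname{cof}\operatorname{sym}\nabla V_n .$$
Define
$$S=\operatorname{cof}\operatorname{sym}\nabla\Big(\sum\chi_nV_n\Big)-\mathbb C_0\nabla^2u .$$
This field is supported in the cutoff regions. There it involves only the smaller mode, while $|\nabla^2u|$ is comparable to the Hessian of the larger one.

Put $\mathbb C=\mathbb C_0+\mathbb T(S,\nabla^2u)$ in those regions, and $\mathbb C=\mathbb C_0$ elsewhere. Then $\mathbb C\nabla^2u=\operatorname{cof}\operatorname{sym}\nabla\sum\chi_nV_n$, so (1) holds away from $0$.

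Apply (G) with $R=k_n\varrho^{-n}$ and $\varepsilon=e^{-ck_n}$. It shows that $\mathbb C-\mathbb C_0$ extends smoothly to $0$, and that it is uniformly small for large $n_0$. So $\mathbb C$ is a smooth plate tensor with simple roots, and it satisfies the dichotomy condition.

On $\varrho^n\mathcal R$ we have $k_n\asymp|z|^{-\alpha}$, where $\alpha=\log q/\log(1/\varrho)$. By (20), $u$ and each of its derivatives are $O(\exp(-c'|z|^{-\alpha}))$ for some $c'>0$. Thus $u$ is smooth, solves (1) across $0$, and has the stated decay. It is not identically zero, since it equals $u_n$ between consecutive overlaps. ∎
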